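\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\newcommand{\ty}{{\tilde y}}
\newcommand{\tW}{{\widetilde W}}
\newcommand{\pd}{\partial}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\result}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\title{\bf Matrix eigenvalue model: the free energy in all genera\\ from the linearized loop equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Chekhov--Eynard solution of the $\beta$-eigenvalue model with a polynomial potential and any fixed number of cuts. The formula $\F_{k,l}=H\cdot W_{k,l}/(2k+l-2)$ follows from integrating the loop equation along a path between the two infinities of the spectral curve. The exceptional term $\F_{0,2}$ follows from the stationarity of an electrostatic energy. Neither argument varies a diagram or a kernel.
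\end{abstract}

\section{Introduction}

Loop equations determine the $1/N$ expansion of a matrix model order by order. For the Hermitian one-matrix model they were solved in terms of moments \cite{ACKM,Ak} and later in terms of Feynman graphs on the spectral curve, first for the resolvents \cite{Ey} and then for the free energy \cite{CE1}. Chekhov and Eynard \cite{CE} extended this solution to an arbitrary power $2\beta$ of the Vandermonde determinant. Their result has three parts:
\begin{itemize}
\item[(A)] each coefficient $W_{k,l}$ of a resolvent is a finite sum of graphs;
\item[(B)] for $2k+l>2$, the free energy is $\F_{k,l}=H\cdot W_{k,l}/(2k+l-2)$, with an explicit operator $H$;
\item[(C)] $\F_{0,1}$ is Dyson's entropy term \cite{Dyson}, and $\F_{0,2}$ is a Polyakov-type double integral plus a logarithmic correction, as for the two-dimensional gas \cite{ZW}.
\end{itemize}
The remaining terms $\F_{0,0}$ and $\F_{1,0}$ are those of the Hermitian model (see \cite{Ch04}). The rules printed in \cite{CE} were amended in \cite{Ch10,BMS}, and the numerical factors printed in $\F_{0,2}$ also need correcting. We prove (A)--(C) in the corrected form, under the assumptions of \cite{CE}.

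In \cite{CE}, part (B) is obtained by computing how the spatial derivative, the loop insertion operator and $H$ act on each element of a graph, and $\F_{0,2}$ is guessed and then verified diagrammatically. A shorter route to formulas of type (B) is Euler's homogeneity relation \cite{CEO,EO,CEM}. It transfers the difficulty to the variational formula, which identifies derivatives in the filling fractions with $B$-periods. For the expansion considered here, that formula was proved for curves of genus zero by a long calculation with the recursion \cite{O2}, after a separate proof of the dilaton equation \cite{KO,O1}. In positive genus it is stated in \cite{O2} as a conjecture. Those papers deal with abstract spectral curves, where even the symmetry of the resolvents is at issue. We stay within the eigenvalue model.

Our main observation is that the variational formula needs no knowledge of the solution. The derivative of a resolvent in a filling fraction and the corresponding period of the next resolvent satisfy the same linearized loop equation, and this equation has only one solution with the required analytic properties. For (C), we represent a change of the potential by a vector field that transports the eigenvalue density, a device taken from \cite{Sh,BFG}. The variation of $\F_{0,2}$ then becomes that of a stationary energy. The inversion of the loop operator, its iteration into graphs, and the use of homogeneity are all known, and we include them to keep the proof complete.

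Section~\ref{s:model} describes the model and the assumptions. We solve the loop equation in Sec.~\ref{s:res} and read off the graphs in Sec.~\ref{s:rules}. Part (B) is proved in Sec.~\ref{s:free} and part (C) in Sec.~\ref{s:low}.

\section{The eigenvalue model and its $1/N$ expansion}\label{s:model}

Consider the formal integral
\[
e^{-\F}=\int\prod_{a=1}^N dx_a\,|\Delta(x)|^{2\beta}\,e^{-\frac{\sqrt\beta}{\hbar}\sum_a V(x_a)},
\qquad V(x)=\sum_{j=1}^{m+1}t_jx^j,\quad t_{m+1}\ne0,
\]
with $N_i$ eigenvalues attached to the $i$th of $n$ cuts, $1\le n\le m$. Put
\[
S_i=\hbar\sqrt\beta\,N_i,\qquad t_0=S_1+\dots+S_n,\qquad \gamma=\sqrt\beta-1/\sqrt\beta .
\]
For a list of arguments $I$, the resolvent is the symmetric function
\[
W(I)=\hbar^{2-|I|}\beta^{|I|/2}\Bigl\langle\prod_{p\in I}\tr\frac1{p-X}\Bigr\rangle_{\rm conn},
\qquad W(\emptyset)=-\hbar^2\F .
\]
We expand it as
\[
W(I)=\sum_{r\ge0}\hbar^rW_r(I),\qquad W_r=\sum_{2k+l=r}\gamma^lW_{k,l},
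\]
and set $\F_r=-W_r(\emptyset)$ and $\F_{k,l}=-W_{k,l}(\emptyset)$. We treat $\gamma$ as an indeterminate, so a linear identity for $W_r$ holds for each $W_{k,l}$.

The cuts are disjoint smooth arcs $D_i$ from $\mu_{2i-1}$ to $\mu_{2i}$, their union is $D$, and $A_i$ is a counterclockwise contour close around $D_i$. An unlabelled $\oint f$ means $\sum_i\frac1{2\pi i}\oint_{A_i}f(x)\,dx$. As in \cite{CE}, we assume that the expansion exists and has the following properties.\footnote{At a simple zero of $M$, holomorphy follows inductively from (\ref{loop}) and the requirement of \cite{CE} that no eigenvalues sit there. For convergent real integrals with fixed filling fractions, the expansion is established in \cite{BG}.}
\begin{itemize}
\item The planar resolvent is $W_0(x)=\frac12V'(x)-y(x)=t_0/x+O(x^{-2})$, with $\oint_{A_i}W_0\,dx=2\pi iS_i$. Here
\[
y=M\ty,\qquad \ty^2=\prod_{\alpha=1}^{2n}(x-\mu_\alpha),
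\]
and $M$ is a polynomial of degree $m-n$ with no zeros on $D$.
\item Every other $W_r(x,I)$ is {\em admissible} in $x$: it is holomorphic off $D$, is $O(x^{-2})$ at infinity, and has zero integrals over all the $A_i$.
\item The parameters $t_1,\dots,t_{m+1},S_1,\dots,S_n$ are local coordinates on the space of such $y$, and all coefficients depend on them analytically.
\end{itemize}

Differentiating the integral gives
\begin{equation}\label{dt}
\pd_{t_j}W_r(I)=-\oint x^j\,W_r(x,I).
\end{equation}
Integration by parts gives the standard loop equations. For $(r,I)\ne(0,\emptyset)$ they read
\begin{equation}\label{loop}
2y(x)W_r(x,I)=T_r(x,I)+\sum_{p\in I}\pd_p\,\frac{W_r(x,I\setminus p)-W_r(I)}{x-p}+P_r(x;I),
\end{equation}
where
\begin{equation}\label{T}
T_r(x,I)=\sideset{}{'}\sum_{0\le a\le r,\ J\subseteq I}W_a(x,J)\,W_{r-a}(x,I\setminus J)+W_{r-2}(x,x,I)+\gamma\,\pd_xW_{r-1}(x,I).
\end{equation}
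The prime omits the two products containing $W_0(x)$, and terms with a negative index are zero. The last term of (\ref{loop}) is the polynomial part $[V'(x)W_r(x,I)]_+$. By (\ref{dt}),
\begin{equation}\label{P}
P_r(x;I)=-\sum_{j=1}^{m-1}\bigl[V'(x)\,x^{-j-1}\bigr]_+\,\pd_{t_j}W_r(I),\qquad \deg_xP_r\le m-2 .
\end{equation}

\section{Solving for the resolvents}\label{s:res}

\subsection{Facts about the spectral curve}

Let $\Sigma$ be the compact Riemann surface of $\ty$. The functions above live on its physical sheet. We write $\bar x$ for the point conjugate to $x$, and $\infty_+$, $\infty_-$ for the infinities of the physical and second sheets. We use two classical facts \cite{Fay}.

First, a holomorphic differential is determined by its $A$-periods:
\begin{equation}\label{U}
\text{if $\deg Q\le n-2$ and $\oint_{A_j}\frac{Q(x)\,dx}{\ty(x)}=0$ for $n-1$ values of $j$, then $Q=0$.}
\end{equation}
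Second, there is a unique symmetric bidifferential $B(x,p)$, the Bergman kernel, with zero $A$-periods and with a double pole of coefficient one on the diagonal as its only singularity. It satisfies
\[
B(x,p)+B(x,\bar p)=\frac{dx\,dp}{(x-p)^2},
\]
and $\int_a^bB(x,\cdot)$ has only simple poles, with residue $1$ at $b$ and $-1$ at $a$.

\subsection{Inverting the loop operator}

Write $f\equiv g$ if $f-g$ extends holomorphically to a neighbourhood of $D$. If $f$ is admissible and $yf\equiv0$, then $\ty f$ is a polynomial of degree at most $n-2$, so $f=0$ by (\ref{U}).

For $q$ near $D$, inside the contours $A_i$, put
\begin{equation}\label{K}
K(x,q)=\frac1{2M(q)\,\ty(x)}\Bigl(\frac1{x-q}-L(x,q)\Bigr).
\end{equation}
Here $L$ is the polynomial in $x$ of degree at most $n-2$ that makes the $A$-periods of $K\,dx$ vanish. It exists by (\ref{U}) and is holomorphic in $q$. In the notation of \cite{CE}, $K\,dx=dE_{q,\bar q}(x)/2y(q)$.

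For $f$ holomorphic near $D$ except on $D$ itself, define
\[
Gf(x)=\oint K(x,\cdot)\,f,
\]
with $x$ outside the contour. This function is admissible. Pushing the contour past $x$ gives
\begin{equation}\label{push}
Gf(x)=\frac{f(x)}{2y(x)}+\oint_{\text{enclosing }x}K(x,\cdot)\,f,
\end{equation}
and the last term is a function holomorphic near $D$ divided by $\ty$. Hence {\em $Gf$ is the unique admissible solution of $2y\,Gf\equiv f$.}

For the planar two-point function, (\ref{loop}) says $2yW_0(x,p)\equiv-y(x)/(x-p)^2$. Its solution is
\begin{equation}\label{W02}
W_0(x,p)=-\frac{B(x,\bar p)}{dx\,dp}=\omega(x,p)-\frac1{2(x-p)^2},
\qquad \omega(x,p)=\frac{B(x,p)-B(x,\bar p)}{2\,dx\,dp}.
\end{equation}
Indeed, this function is admissible, and $y\omega\equiv0$ because $\omega\,dx$ is odd under conjugation and regular at the branch points.

Now set $\tW_0(x)=-y(x)$, $\tW_0(x,p)=\omega(x,p)$, and $\tW=W$ in all other cases. Modulo holomorphic functions, the sum over $p$ in (\ref{loop}) equals $\sum_pW_r(x,I\setminus p)/(x-p)^2$. It therefore replaces $W_0(x,p)$ by $\omega(x,p)$ in the products in (\ref{T}). For every resolvent other than $W_0(x)$ and $W_0(x,p)$ we obtain the recursion of \cite{CE} in the form given in \cite{BMS}:
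\begin{equation}\label{rec}
W_r(\cdot,I)=G\Bigl[\sideset{}{'}\sum_{a,J}\tW_a(q,J)\,\tW_{r-a}(q,I\setminus J)+W_{r-2}(q,q,I)+\gamma\,\pd_q\tW_{r-1}(q,I)\Bigr].
\end{equation}

\section{The Feynman rules}\label{s:rules}

A {\em graph} is built on a tree of arrows that begins with one arrow leaving the root $x$. Each vertex has one incoming arrow and either two ordered slots (a {\em cubic vertex}) or one slot (a {\em $\gamma$-vertex}). A slot holds an outgoing arrow or one end of a plain line. The slot of a $\gamma$-vertex may hold a {\em stub} instead. Plain lines are of two kinds.
\begin{itemize}
\item An external line joins a slot to a point of $I$. Each point of $I$ is used once.
\item An internal line joins the second slot of a cubic vertex either to the first slot of the same vertex (a tadpole) or to a slot of one of its descendants.
\end{itemize}
The weights are as follows.
\begin{center}
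\begin{tabular}{ll}
arrow from $q$ to $q'$ & $K(q,q')$\\
plain line between $q$ and $q'$ & $\omega(q,q')$\\
tadpole at $q$ & $W_0(q,q)$\\
stub at $q$ & $-y(q)$\\
$\gamma$-vertex at $q$ & $\pd_q$, acting on the factor in its slot
\end{tabular}
\end{center}
Each vertex is integrated with $\oint$. The contour of a vertex encloses those of its descendants, and $x$ and $I$ lie outside all contours.

Delete the first vertex of a graph. If it is a $\gamma$-vertex, what remains contributes to the third term of (\ref{rec}). If an internal line starts at it, what remains contributes to the second term. Otherwise the graph falls into two ordered pieces, which contribute to the first term. Each of these operations is reversible, so induction gives part (A).

\result{Theorem A}{Except for $W_{0,0}(x)$ and $W_{0,0}(x,p)$, the coefficient $W_{k,l}(x,I)$ is the sum of the weights of the finitely many graphs with $k$ internal lines and $l$ $\gamma$-vertices.}

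In \cite{CE,Ch10} the derivatives are moved off the arrows and off the outer ends of internal lines, and dashed lines record where they stop. We do not need that form of the graphs. It results from the two identities
\[
\pd_xGf=Gf'-G(2y'\,Gf),\qquad (\pd_x+\pd_p)\,\omega(x,p)=-G\bigl(2y'\omega(\cdot,p)\bigr)(x).
\]
To prove them, differentiate $2y\,Gf\equiv f$ and $2y\omega\equiv0$, and note that both left sides are admissible.

\section{Periods of the resolvents. Free energy}\label{s:free}

\subsection{Continuing to the second sheet}\label{ss:cont}

We claim that each $W_r(I)$, $I\ne\emptyset$, continues to a symmetric meromorphic function on $\Sigma^{|I|}$ with the following properties.
\begin{itemize}
\item Its finite poles lie where an argument is a branch point, where an argument is a zero of $M$ on the second sheet, or where two arguments are conjugate.
\item It is $O(x^{-2})$ in each argument at both infinities, the other arguments being generic. The only exceptions are $W_0(x)=O(x^m)$ and $W_1(x)=O(x^{-1})$.
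\end{itemize}
The poles of a meromorphic form fill hypersurfaces. Apart from the two exceptions, the form $W_r(I)\prod_{p\in I}dp$ is thus regular off the hypersurfaces listed, even when several arguments are infinite. In particular, $W_r(x,x,I)$ is defined on both sheets and is $O(x^{-4})$.

We use induction on the {\em level}, which is $r$ plus the number of arguments. The right side of (\ref{loop}) is made of resolvents of lower level and their derivatives, so dividing by $2y$ gives the continuation. New poles can arise only at $M(x)=0$, at $x=\bar p$, and at $x=p$. The diagonal $x=p$ and the physical zeros of $M$ are irreducible hypersurfaces that meet the physical domain. There $W_r$ is holomorphic, so they are not poles.

As $x\to\infty_-$, each term on the right of (\ref{loop}) is $O(x^{m-2})$, except for $\gamma W_0'(x)=O(x^{m-1})$ in the equation for $W_1(x)$. Since $y$ grows as $x^m$, this gives the bounds in $x$. Symmetry gives them in the other arguments.

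\subsection{Varying the filling fractions}\label{ss:var}

An {\em $i$-path} $\Gamma_i$ is a path on $\Sigma$ from $\infty_-$ to $\infty_+$ whose projection avoids the zeros of $M$ and meets $D$ once, at an interior point of $D_i$. For physical points $I$ off this projection, put
\[
R_r(I)=\pd_{S_i}W_r(I)+\int_{\Gamma_i}W_r(I,p)\,dp .
\]
By Sec.~\ref{ss:cont}, the integral converges if $I\ne\emptyset$ or $r\ge2$. We show by induction on the level that $R_r(x,I)=0$.

For $R_0(x)$, compare $\pd_{S_i}W_0\,dx=-\pd_{S_i}y\,dx$ with $\int_{p\in\Gamma_i}B(x,\bar p)$. Both differentials have only simple poles, with residues $\mp1$ at $\infty_\pm$, and both have zero $A_j$-periods for $j\ne i$. They agree by (\ref{U}), and (\ref{W02}) gives $R_0(x)=0$.

Now let $(r,I)\ne(0,\emptyset)$. Apply $\pd_{S_i}$ to equation (\ref{loop}) for $I$, apply $\int_{\Gamma_i}dp$ to equation (\ref{loop}) for $I\cup\{p\}$, and add the results. In a product, the new argument $p$ goes to one factor or the other, just as a derivative does. The terms therefore combine in pairs into $R$'s. In particular, the term with $\pd_{S_i}y$ pairs with $2W_0(x,p)W_r(x,I)$ to give $2R_0(x)W_r(x,I)$. Only one term has no partner, and it is a total derivative:
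\[
\int_{\Gamma_i}\pd_p\,\frac{W_r(x,I)-W_r(I,p)}{x-p}\,dp=0,
\]
because $W_r(I,p)$ is bounded at both infinities. All the $R$'s of lower level vanish, and we are left with
\begin{equation}\label{lin}
2y(x)R_r(x,I)=Q(x),\qquad Q(x)=\pd_{S_i}P_r(x;I)+\int_{\Gamma_i}P_r(x;I,p)\,dp .
\end{equation}
The last integral converges because all the others do, and $Q$ is a polynomial of degree at most $m-2$.

The function $R_r(x,I)$ is regular at the physical zeros of $M$, so $M$ divides $Q$. Hence $\ty R_r$ is a polynomial of degree at most $n-2$. For $j\ne i$, take $A_j$ so close to $D_j$ that it misses the projection of $\Gamma_i$. Then $\oint_{A_j}W_r(x,I,p)\,dx$ is analytic in $p$ along $\Gamma_i$. It vanishes on the physical part of the path and hence on all of it. So $R_r$ has $n-1$ vanishing periods, and (\ref{U}) gives $R_r(x,I)=0$ and $Q=0$.

We have proved the variational formula: for every $i$-path,
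\begin{equation}\label{dS}
\pd_{S_i}W_r(I)=-\int_{\Gamma_i}W_r(I,p)\,dp,\qquad I\ne\emptyset .
\end{equation}

\subsection{The operator $H$ and homogeneity}\label{ss:H}

Define
\begin{equation}\label{H}
H\cdot f=\res_{\infty_+}V(p)f(p)\,dp-\sum_{i=1}^nS_i\int_{\Gamma_i}f(p)\,dp,
\qquad E=\sum_{j=1}^{m+1}t_j\pd_{t_j}+\sum_{i=1}^nS_i\pd_{S_i}.
\end{equation}
Multiplying $V$ and all $S_i$ by $\lambda$ multiplies $y$ by $\lambda$, divides $K$ by $\lambda$, and leaves $B$ unchanged. By (\ref{rec}), $W_r(I)$ is homogeneous of degree $2-r-|I|$. With (\ref{dt}) and (\ref{dS}), Euler's relation becomes
\begin{equation}\label{dil}
H\cdot W_r(I,\cdot)=E\,W_r(I)=(2-r-|I|)\,W_r(I),\qquad I\ne\emptyset .
\end{equation}
For $|I|=1$, this is the identity obtained in \cite{CE} by counting vertices.

The resolvents determine $\F_r$ only up to a function of the $S_i$. Following \cite{CE}, we fix this function for $r\ge3$ by the condition
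\begin{equation}\label{norm}
\pd_{S_i}\F_r=\Pi_i,\qquad \Pi_i=\int_{\Gamma_i}W_r(p)\,dp .
\end{equation}
Together with (\ref{dt}), it gives $E\F_r=-H\cdot W_r$. It also makes all first derivatives of $\F_r$ homogeneous of degree $1-r$, so $E\F_r-(2-r)\F_r$ is a constant. Since $r\ne2$, we can absorb this constant into $\F_r$. This proves part (B).

\result{Theorem B}{For $2k+l>2$, the free energy normalized by {\rm(\ref{norm})} is, up to a numerical constant,
\begin{equation}\label{fin}
\F_{k,l}=\frac1{2k+l-2}\,H\cdot W_{k,l}.
\end{equation}}

In \cite{CE} the operator is written with the cycles $B_i=\Gamma_i-\Gamma_n$ and with both infinities:
\[
\tfrac12\res_{\infty_+}V\,\cdot\ -\ \tfrac12\res_{\infty_-}V\,\cdot\ -\ t_0\int_{\Gamma_n}\cdot\ -\ \sum_{i<n}S_i\oint_{B_i}\cdot\ .
\]
This agrees with (\ref{H}) on $W_r$ for $r\ge3$. Indeed, subtracting (\ref{loop}) at $\bar x$ from (\ref{loop}) at $x$ gives
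\[
2y(x)\bigl(W_r(x)+W_r(\bar x)\bigr)=T_r(x)-T_r(\bar x)=O(x^{-3}),
\]
so the two residues are opposite.

\subsection{Consistency of the normalization}

Condition (\ref{norm}) is postulated in \cite{CE}. We add a proof that it can always be met and does not depend on the paths. Let $r\ge3$.

{\em The difference $R_r(\emptyset)=\Pi_i-\pd_{S_i}\F_r$ does not depend on $V$.} For $I=\emptyset$, the equation $Q=0$ and (\ref{P}) give
\[
\sum_{j=1}^{m-1}\bigl[V'x^{-j-1}\bigr]_+\,\pd_{t_j}R_r(\emptyset)=0.
\]
The polynomials here have distinct degrees, so $R_r(\emptyset)$ is independent of $t_1,\dots,t_{m-1}$. The two remaining directions are supplied by the substitutions $V(x)\to V(ax+b)-V(b)$. These pull back $W_r(x)\,dx$ by an affine map, so they preserve $\Pi_i$. They change $\F_r$ at the rate $\oint(\dot ax+\dot b)V'W_r$. This is zero, since $V'W_r-P_r=2W_0W_r+T_r=O(x^{-3})$ on the physical sheet.

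{\em The period $\Pi_i$ does not depend on the path.} Let $z$ be a pole of $W_r(x)$. For a suitable $i$, there are two $i$-paths that differ by a small loop around $z$. Formula (\ref{dS}) holds for both, so $\res_{x=z}W_r(x,p)\,dx=0$, first for physical $p$ and then for all $p\ne z,\bar z$. Taking the residue at $z$ in (\ref{dil}) shows that $W_r(x)\,dx$ has no residues. Two $i$-paths differ by a cycle homologous to a combination of the $A_j$, so they give the same $\Pi_i$.

{\em We have $\pd_{S_j}\Pi_i=\pd_{S_i}\Pi_j$.} For $i\ne j$, let $C$ be a thin cycle around an arc that joins an endpoint of $D_i$ to an endpoint of $D_j$. Joining $C$ to $\infty_\pm$ by two tails expresses it as a $j$-path minus an $i$-path. Choose a further $i$-path $\Gamma$ that turns around the other endpoint of $D_i$, with projection disjoint from that of $C$. The form $W_r(x,p)\,dx\,dp$ is regular on $\Gamma\times C$. Integrating it in the two orders, with (\ref{dS}) continued along the paths, gives
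\[
(\pd_{S_j}-\pd_{S_i})\,\Pi_i=\pd_{S_i}(\Pi_j-\Pi_i),
\]
which is the claim.

Thus $\sum_i(\Pi_i-\pd_{S_i}\F_r)\,dS_i$ is a closed form in the $S_i$ alone, and adding its primitive to $\F_r$ achieves (\ref{norm}). In any other normalization, (\ref{fin}) holds up to a function of the filling fractions.

\section{The terms $\F_{0,1}$ and $\F_{0,2}$}\label{s:low}

We write the formulas for real cuts. For complex arcs, read $\log|x-\xi|$ as a branch of $\frac12\log(x-\xi)^2$ that is symmetric and continuous off the diagonal, read the other logarithms as continuous branches on each cut, and let $x+i0$ denote the left side of the cut. The choice of branches affects only terms independent of $V$.

\subsection{Varying the potential by a vector field}

Vary $V$ at fixed $S_i$. Near $D$, the variation $\delta y$ is a holomorphic function divided by $\ty$, and it has zero $A$-periods. So near each cut it has a single-valued primitive that changes sign across the cut and vanishes at both ends. This primitive equals $vy$, with $v$ holomorphic near $D$:
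\[
\delta y=(vy)' .
\]
Up to a constant on each cut, $\frac12\delta V-vy$ equals $\int_\infty^x\delta W_0$, which is holomorphic off $D$ and vanishes at infinity. Its integral against an admissible function is therefore zero. For $r\ge1$, (\ref{dt}) and (\ref{loop}) give
\begin{equation}\label{ward}
\delta\F_r=\oint\delta V\,W_r=\oint v\cdot2yW_r=\oint v\,T_r .
\end{equation}

Now let the points near $D$ move with velocity $-v$. The equation $\delta y=(vy)'$ says that this flow carries the form $y\,dx$ along unchanged. It therefore carries the branch points, and also the density $\rho\,dx=y(x+i0)\,dx/\pi i$. Let a dot denote the variation at moving points, and put
\[
v[x,\xi]=\frac{v(x)-v(\xi)}{x-\xi},\qquad v[x,x]=v'(x).
\]
Then
\begin{equation}\label{dots}
(\log y)^{\cdot}=v',\qquad (\log|x-\xi|)^{\cdot}=-v[x,\xi],\qquad
(\log M)^{\cdot}=v'+\frac12\sum_\alpha v[x,\mu_\alpha].
\end{equation}

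For $r=1$ we have $T_1=\gamma W_0'$, and (\ref{ward}) gives Dyson's term at once:
\begin{equation}\label{dF01}
\delta\F_{0,1}=\oint vW_0'=-\int_Dv'\rho\,dx=-\delta\int_D\rho\log|\rho|\,dx .
\end{equation}

\subsection{The term $\F_{0,2}$ as a stationary energy}

Let $u=W_{0,1}=-Gy'$. By (\ref{push}), near $D$ we have
\[
u(x)=-\frac14\sum_\alpha\frac1{x-\mu_\alpha}-\frac{M'(x)}{2M(x)}-\oint_{\text{enclosing }x}K(x,\cdot)\,y',
\]
and the last term changes sign across the cuts. Hence $u(x)=\int d\nu(\xi)/(x-\xi)$, where
\begin{equation}\label{sigma}
\nu=\sigma\,dx-\frac14\sum_\alpha\delta_{\mu_\alpha},\qquad
\sigma(x)=\frac1{\pi i}\oint K(x+i0,\cdot)\,y' .
\end{equation}
Since $u$ has zero periods, $\sigma$ has mass $\frac12$ on each cut. Adding the two boundary values of $u$ gives $2\,{\rm p.v.}\!\int_D\sigma(\xi)\,d\xi/(x-\xi)=-M'/M$. After integration, with constants $c_i$,
\begin{equation}\label{EL}
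2\int_D\log|x-\xi|\,\sigma(\xi)\,d\xi+\log|M(x)|=c_i,\qquad x\in D_i .
\end{equation}
This says that, among densities with these masses, $\sigma$ is a stationary point of
\[
{\cal E}=\iint\log|x-\xi|\,\sigma(x)\sigma(\xi)\,dx\,d\xi+\int\sigma\log|M|\,dx .
\]
To vary ${\cal E}$, pull it back to the fixed cuts by the flow. The variation of the density then drops out by (\ref{EL}), and (\ref{dots}) leaves
\[
\delta{\cal E}=-\iint v[x,\xi]\,\sigma(x)\sigma(\xi)\,dx\,d\xi+\int\Bigl(v'+\frac12\sum_\alpha v[x,\mu_\alpha]\Bigr)\sigma\,dx .
\]

The $\gamma^2$ part of (\ref{ward}) for $r=2$ is
\[
\delta\F_{0,2}=\oint v\,(u^2+u')=\iint v[x,\xi]\,d\nu(x)\,d\nu(\xi)-\int v'\,d\nu .
\]
Substitute (\ref{sigma}). The terms containing $\sigma$ add up to $-\delta{\cal E}$, so
\[
\delta\F_{0,2}=-\delta{\cal E}+\frac5{16}\,a+\frac1{16}\,b,\qquad
a=\sum_\alpha v'(\mu_\alpha),\quad b=\sum_{\alpha\ne\alpha'}v[\mu_\alpha,\mu_{\alpha'}].
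\]
Put ${\cal M}=\prod_\alpha M(\mu_\alpha)$ and $\Delta(\mu)=\prod_{\alpha<\alpha'}(\mu_{\alpha'}-\mu_\alpha)$. By (\ref{dots}),
\[
\delta\log{\cal M}=\tfrac32a+\tfrac12b,\qquad \delta\log\Delta(\mu)=-\tfrac12b .
\]
Therefore, up to a function of the $S_i$,
\begin{equation}\label{F02E}
\F_{0,2}=-{\cal E}+\frac5{24}\log|{\cal M}|+\frac1{12}\log|\Delta(\mu)| .
\end{equation}

It remains to evaluate ${\cal E}$. Integrating (\ref{EL}) against $\sigma$, and summing (\ref{EL}) over the $2n$ endpoints, we get respectively
\[
{\cal E}=\frac14\sum_ic_i+\frac12\int\sigma\log|M|\,dx,\qquad
2\sum_ic_i=4\int\sigma\log|\ty|\,dx+\log|{\cal M}| .
\]
Hence ${\cal E}=\frac12\int\sigma\log|y|\,dx+\frac18\log|{\cal M}|$. Inserting this and (\ref{sigma}) in (\ref{F02E}), and recalling (\ref{dF01}), we obtain part (C).

\result{Theorem C}{Up to functions of the filling fractions alone, $\F_{0,1}=-\int_D\rho\log|\rho|\,dx$ and
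\begin{equation}\label{F02}
\F_{0,2}=-\frac1{4\pi i}\sum_{j=1}^n\oint_{A_j}\frac{dq}{2\pi i}\,\frac{y'(q)}{y(q)}\int_DdE_{q,\bar q}(x+i0)\,\log|y(x)|
+\frac1{12}\log\Bigl|\Delta(\mu)\prod_{\alpha=1}^{2n}M(\mu_\alpha)\Bigr| .
\end{equation}}

These are the two terms found in \cite{CE}, where they are printed with the factors $-1$ and $-\frac13$. The factor $\frac1{12}$ also appears in the one-cut formula with a hard edge in \cite{BEMN}. The proofs of Theorems A and C use only the behaviour of $V$ near the cuts, so they also cover rational $V'$. The operator $H$ is written for polynomial $V$, as it is in \cite{CE}.

\subsection{A check on the Gaussian model}

For $V=gx^2/2$ we have $M=g/2$ and $\mu_{1,2}=\mp2\sqrt{t_0/g}$, and $\sigma$ is half the arcsine density. Up to constants, the two terms of (\ref{F02}) are $-\frac18\log(gt_0)$ and $\frac18\log g+\frac1{24}\log t_0$. The dependence on $g$ cancels, as rescaling the eigenvalues requires, and $\F_{0,2}=-\frac1{12}\log t_0$.

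For $g=1$, the coefficient $W_{1,1}$ is \cite{BMS}
\[
W_{1,1}(x)=\frac{x^2+6t_0}{2(x^2-4t_0)^{7/2}}-\frac{x^3+30t_0x}{2(x^2-4t_0)^4} .
\]
Here $\res_{\infty_+}VW_{1,1}\,dx=0$ and $\int_{\Gamma_1}W_{1,1}\,dx=-1/(24t_0^2)$, so (\ref{fin}) gives $\F_{1,1}=1/(24t_0)$. Both values agree with the expansion of Mehta's integral divided by $N!$, given in \cite{BMS}.

\end{document}
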